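# Double null foliations of expanding spacetimes: sharp final data and global existence up to the cosmological horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlue studied double null foliations constructed from infinity in exact de Sitter space, on a small domain and with one shear-free family. We find necessary and sufficient conditions on smooth final data for his estimates to hold, to all orders, in any asymptotically de Sitter spacetime. We then construct such foliations on the entire cosmological region of metrics close to any subextremal Kerr–de Sitter metric, uniformly up to the horizons and timelike infinity. Near timelike infinity the construction applies to every vacuum solution that settles down to subextremal Kerr–de Sitter at rate $t^{-1-\alpha}$.

## 1. Introduction

### 1.1 Setting

We take $\Lambda=3$, and all metrics and data are smooth. A four-dimensional spacetime $(\mathcal M,g)$ is *asymptotically de Sitter* if:

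- it has a future boundary $\mathcal I$, with defining function $\tau$, to which $\tau^2g$ extends as a smooth Lorentzian metric;
- the components of $\operatorname{Ric}(g)-3g$ in smooth charts are locally bounded up to $\mathcal I$.

Every vacuum solution with a smooth conformal boundary qualifies.

A *double null foliation* is a pair of future-increasing solutions $u,v$ of the eikonal equation, with independent differentials, whose joint level sets $S_{u,v}$ are spheres. Let $\gamma$ be the induced metric, $\nabla$ its connection, and $4\pi r^2$ the area. As in [S1], put

$$\Omega^{-2}=-2g^{-1}(du,dv),\qquad L=-2\Omega^2\operatorname{grad}u,\qquad \omega=L\log\Omega,$$

$$\Omega\chi=\tfrac12\mathcal L_L\gamma=-2\Omega^2\operatorname{Hess}u|_{TS},\qquad \eta(X)=-\operatorname{Hess}u(X,\underline L).$$

Underlined quantities are obtained by exchanging $u$ and $v$, so $Lv=\underline Lu=1$. A hat denotes the trace-free part and an overline the average on $S_{u,v}$. Write $\gamma=r^2e^{2\psi}\mathring\gamma$ with a suitably chosen metric $\mathring\gamma$ of Gauss curvature one. Set

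$$x=-(u+v),\qquad \|T\|_k=\sum_{j\le k}\sup_{S_{u,v}}r^j|\nabla^jT|_\gamma .$$

We consider three groups of estimates. Each is required for all $k$, uniformly in $(u,v)$, together with its underlined version.

$$|\log(e^{x/2}\Omega/r)|+\|\psi\|_k+\|2\omega-\Omega\operatorname{tr}\chi\|_k+\|\Omega\hat\chi\|_k\le C_k,\tag{E0}$$

$$\|\Omega\operatorname{tr}\chi-\overline{\Omega\operatorname{tr}\chi}\|_k+r^2\|\eta\|_k\le C_k,\tag{E1}$$

$$r^2\|\nabla\omega\|_k\le C_k.\tag{E2}$$

The factor $e^{x/2}$ matters only near horizons.

### 1.2 Previous results

Schlue [S1] adapted the last-slice construction of Christodoulou and Klainerman [CK] to exact de Sitter space. There $v$ is spherically symmetric, and $u$ is prescribed on a last light cone subject to

$$r^3\|\breve\mu-\overline{\breve\mu}\|_{L^4}+r^4\|\nabla\breve\mu\|_{L^4}\lesssim1,\qquad \breve\mu=K-\operatorname{div}\eta+\tfrac12\operatorname{tr}\chi\operatorname{tr}\underline\chi-2.\tag{1.1}$$

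Here $K$ is the Gauss curvature and the norms are normalised by area. Further conditions on the data are imposed during the proof. His main theorem asserts low-order cases of (E0)–(E2), and $\operatorname{tr}\chi,\operatorname{tr}\underline\chi\ge1$, on a small domain that meets $\mathcal I$ in one sphere. The case of non-vanishing Weyl curvature is left open.

His motivation is [S2], where decay of the Weyl curvature is proved assuming a suitable foliation. That paper asks that $r$ be a time function on the cosmological region with $\mathcal I=\{r=\infty\}$, and that $r$ be determined by gauge choices on the horizons. Examples in [S1] show that arbitrarily small changes of those choices can destroy the first property.

Stability of the expanding region of Kerr–de Sitter has since been proved by Fournodavlos and Schlue [FS] in a parabolic gauge, and by Hintz and Vasy [HV2] in a generalised harmonic gauge. Neither proof uses a double null foliation. For the exact metrics, double null coordinates are obtained by separation of variables [PI, AM, FG]. For dynamical metrics, Hintz [H] constructs a single null hypersurface, the horizon. I know of no construction of foliations satisfying (E0)–(E2) on dynamical spacetimes.

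### 1.3 The sharp theorem for final data

Let $S_+\subset\mathcal I$ be any embedded sphere. Let $C_+$ and $\underline C_+$ be the two null hypersurfaces issuing from it into the past. *Final data* are functions $v$ on $C_+$ and $u$ on $\underline C_+$ that are smooth up to $S_+$, vanish there, and have positive derivative along the future-directed generators.

Pull back the area forms of their level sets to $S_+$ along the generators. They have expansions

$$dA_{0,v}=\frac{1+hv+O(v^2)}{v^2}\,dA_+,\qquad dA_{u,0}=c^2\,\frac{1+\underline hu+O(u^2)}{u^2}\,dA_+ .$$

These define an area form $dA_+$ and functions $c>0$, $h$, $\underline h$ on $S_+$, which depend only on the data.

**Theorem A.** *In any asymptotically de Sitter spacetime, final data determine a double null foliation of $\mathcal D=\{-\delta\le u,v\le0\}\setminus S_+$ for some $\delta>0$. On $\mathcal D$:*

1. *(E0) always holds.*
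2. *(E1) holds if and only if $c$ is constant.*
3. *(E2) holds if and only if both $c$ and $h+c\underline h$ are constant.*

*When (E1) or (E2) fails, it fails for $k=0$. If $c$ is constant, rescale $u$ so that $c=1$. Then $\operatorname{tr}\chi,\operatorname{tr}\underline\chi=2+O(x)$, and*

$$\omega=\frac1x-\frac{h+\underline h}{2}\,\frac{u^2}{x^2}+O(x).\tag{1.2}$$

Both conditions can be met for every $S_+$ and every choice of $v$. Multiplying $u$ by a positive function on $S_+$ multiplies $c$ by that function. Replacing $u$ by $u+a(\vartheta)u^2$ adds $2a$ to $\underline h$.

No assumption on symmetry, shear, Weyl curvature or mass aspect is needed. Theorem A also shows that (1.1) alone does not imply Schlue's bound on $\nabla\omega$. Section 3.2 gives a counterexample and the corrected hypothesis.

### 1.4 The global theorems

Let $\overline{\mathcal R}=\{U,V\ge0,\ UV\le1\}\times\mathbb S^2$, with interior $\mathcal R$. Put

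$$z=UV,\qquad \tau=1-z,\qquad p=\log U,\qquad q=\log V .$$

The horizons are $\{U=0\}$ and $\{V=0\}$, and $\mathcal I=\{z=1\}$. Indices $i,j$ refer to a fixed finite atlas on $\mathbb S^2$.

A *model* is a metric $g_0=\tau^{-2}\tilde g_0$ with

$$\tilde g_0^{-1}=-2A\,(\partial_U+VB)(\partial_V+U\underline B)+\gamma_0^{-1}.\tag{1.3}$$

The product is symmetric. The function $A>0$, the vector fields $B,\underline B$ and the Riemannian metric $\gamma_0$ live on $\mathbb S^2$ and depend smoothly on $z\in[0,1]$. Proposition 3 shows that the cosmological regions of de Sitter and of every subextremal Kerr–de Sitter metric are models.

We measure perturbations in the frame

$$e_1=\lambda\partial_U,\qquad e_2=\lambda^{-1}\partial_V,\qquad \partial_i,\qquad\text{where }\lambda=\frac{1+U}{1+V}.$$

At each end this is uniformly equivalent to a stationary frame regular at the horizon.

Write $\phi=O_b(w)$ if $|\partial^k\phi|\le C_kw$ for all $k$, where $\partial\in\{\partial_p,\partial_q,\partial_i\}$. Write $\phi=O_b^\epsilon(w)$ if moreover $C_k\le C\epsilon$ for $k\le2$. In hypotheses we take $C=1$.

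Fix a model and $\alpha>0$. Our hypotheses on a smooth metric $\tilde g$ on $\overline{\mathcal R}$ are:

**(H1)** The frame components of $\tilde g^{-1}-\tilde g_0^{-1}$ have bounded frame derivatives of each order. Those of order at most four are bounded by $\epsilon$.

**(H2)** The hypersurface $\{V=0\}$ is null. On it, for $p\ge0$, the functions $U\partial_V\tilde g^{VV}$ and $U\tilde g^{Vi}$ are $O_b^\epsilon((1+p)^{-1-\alpha})$. The same holds with $U$ and $V$ exchanged.

(H1) requires no decay. The functions in (H2) vanish for every model, so the metric may approach different black holes at the two ends.

**Theorem B.** *Let $g=\tau^{-2}\tilde g$ be asymptotically de Sitter and satisfy (H1) and (H2), with $\epsilon$ small depending only on the model and $\alpha$.*

1. *For every function $f$ on $\mathcal I$ with $f-q=O_b^\epsilon(1)$, there is a unique double null foliation of $\mathcal R$, smooth up to $\mathcal I$, with $v=-u=f$ on $\mathcal I$. The map $(u,v,\vartheta)$ is a diffeomorphism from $\mathcal R$ onto $\{u+v<0\}\times\mathbb S^2$.*
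2. *(E0)–(E2) hold on all of $\mathcal R$. Moreover $r\simeq1+1/x$, and $\operatorname{tr}\chi,\operatorname{tr}\underline\chi=2+O(x)$ for $x\le1$.*
3. *If $g$ satisfies the null energy condition, then $\operatorname{tr}\chi,\operatorname{tr}\underline\chi>0$ and $r$ is a time function on all of $\mathcal R$.*
4. *There is an $f$ for which these conclusions hold and $(e^u,e^v,\vartheta)$ extends to a diffeomorphism of $\overline{\mathcal R}$. This foliation is determined by smooth data on the two horizons.*

Thus both requirements of [S2] can be met.

Next, let $g_0$ be a subextremal Kerr–de Sitter metric with Boyer–Lindquist radius $R$. Let $(t_*,R,\vartheta)$ be the usual stationary coordinates regular at the future cosmological horizon $R=R_c$.

**Theorem C.** *Let $\operatorname{Ric}(g)=3g$ on $\{t_*>1,\ |R-R_c|<\delta\}$, and suppose that $g-g_0=O(t_*^{-1-\alpha})$ with all derivatives. Continue $g$ by Cauchy evolution from a level set of $R$ beyond the horizon. Then, for large $t_*$, the spacetime has a smooth conformal boundary. The whole region between this boundary and the cosmological horizon of $g$ is covered, for large $t_*$, by a double null foliation $\{u\ge u_0,\ u+v<0\}\times\mathbb S^2$. On it (E0)–(E2) hold, $r\simeq1+1/x$, and $r$ is a time function.*

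Hintz and Vasy [HV1] prove this hypothesis, with an exponential rate, for all sufficiently small smooth perturbations of Schwarzschild–de Sitter data. For those solutions Theorem C is unconditional.

Like [S1], these are theorems about the gauge on a given spacetime. They assume more differentiability than [S1] does. For dynamical vacuum solutions, (H1) and (H2) are verified here only near one end at a time.

## 2. Conformal preliminaries

Let $\tilde g=y^2g$. The fields $L,\underline L$ are the same for both metrics, and the definitions give

$$\begin{gathered}\Omega=\tilde\Omega/y,\qquad \omega=\tilde\omega-L\log y,\qquad \eta=\tilde\eta-\nabla\log y,\\ \Omega\operatorname{tr}\chi=\tilde\Omega\operatorname{tr}\tilde\chi-2L\log y,\qquad \Omega\hat\chi=y^{-2}\tilde\Omega\hat{\tilde\chi}.\end{gathered}\tag{2.1}$$

In particular $2\omega-\Omega\operatorname{tr}\chi$ is conformally invariant.

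In coordinates $(u,v,\vartheta)$, write $T=O(w)$ if the components of $T$ and each of their $\vartheta$-derivatives are bounded by constant multiples of $w(u,v)$. Suppose that

$$r^{-2}\gamma=O(1)\ \text{ and is uniformly positive definite.}\tag{2.2}$$

Then for a covariant tensor $T$ of rank $n$ on the spheres,

$$T=O(w)\quad\Longrightarrow\quad\|T\|_k\le C_k\,w\,r^{-n}.\tag{2.3}$$

Also, the metrics $r^{-2}\gamma$ then form a precompact set of metrics in the $C^\infty$ topology. The uniformising diffeomorphism of $\mathbb S^2$, normalised at three points, depends continuously on the metric in this topology [EE]. Hence (2.2) gives $\|\psi\|_k\le C_k$.

The next lemma is the only place where the asymptotic Einstein condition enters the estimates.

**Lemma 1.** *Let $u,v$ be a double null foliation, smooth up to $\mathcal I$, and put $t=v-u$. Suppose that near $S=\{u=v=0\}$ the function $y=x-\sigma t^2$ is a defining function of $\mathcal I$, with $\sigma$ smooth. Then on $S$ the coefficients of $\tilde g=y^2g$ satisfy*

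$$\tilde\Omega=1,\qquad \tilde\omega=\tilde{\underline\omega}=\sigma,\qquad \tilde\eta=\tilde{\underline\eta}=0,\qquad \operatorname{tr}\tilde\chi+\operatorname{tr}\tilde{\underline\chi}=-4\sigma .$$

*Proof.* Hessians and norms are taken with respect to $\tilde g$. We first recall Penrose's observation that $\mathcal I$ is spacelike and umbilic. We have

$$\operatorname{Ric}(g)-3g=\operatorname{Ric}(\tilde g)+y^{-1}\big(2\operatorname{Hess}y+(\Box y)\tilde g\big)-3y^{-2}(|dy|^2+1)\tilde g .$$

The left side is bounded. So $|dy|^2=-1+2\xi y$ with $\xi$ smooth, and $2\operatorname{Hess}y+(\Box y-6\xi)\tilde g=0$ on $\mathcal I$. Taking the trace gives $\Box y=4\xi$, and hence $\operatorname{Hess}y=\xi\tilde g$ on $\mathcal I$.

The eikonal equations give $|dx|^2=-\tilde\Omega^{-2}$ and $\langle dx,dt\rangle=0$. Therefore

$$\tilde\Omega^{-2}=1-2\xi y+t^2\cdot(\text{smooth}).$$

On $S$ we have $Ly=\underline Ly=-1$. Thus $\tilde\Omega=1$ and $\tilde\omega=\tilde{\underline\omega}=-\xi$ there. Also on $S$,

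$$\xi\tilde g=-\operatorname{Hess}u-\operatorname{Hess}v-2\sigma\,dt\otimes dt.\tag{2.4}$$

Differentiating the eikonal equations gives $\operatorname{Hess}u(L,\cdot)=\operatorname{Hess}v(\underline L,\cdot)=0$. Evaluating (2.4) on $(L,\underline L)$ therefore gives $-2\xi=2\sigma$. Evaluating it on $(X,\underline L)$ and $(X,L)$, for $X\in TS$, gives $\tilde\eta=\tilde{\underline\eta}=0$. Its restriction to $TS$ is $\xi\tilde\gamma=\frac12(\tilde\chi+\tilde{\underline\chi})$, whose trace is the last claim. ∎

## 3. Final data on two null hypersurfaces

### 3.1 Proof of Theorem A

**Construction.** Extend $\tau^2g$, the two hypersurfaces and the data smoothly a little beyond $\mathcal I$. At each point of $\underline C_+$, exactly one null covector restricts to the differential of the data. Indeed, the equation for its conormal component is linear, and its coefficient is twice the derivative of the data along a generator. For the same reason the dual vector is transverse to $\underline C_+$.

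The method of characteristics now gives a smooth optical function $u$ near $S_+$, which vanishes on $C_+$. We obtain $v$ in the same way. The characteristics through $\mathcal D$ reach the data without leaving $\overline{\mathcal D}$, so the extension plays no role there.

Choose smooth coordinates $(u,v,\vartheta)$ near $S_+$. All structure coefficients of $\tau^2g$ are smooth.

**Part 1.** Write $\tau=-\underline\beta u-\beta v$ with $\beta,\underline\beta$ smooth. On $S_+$ we have $\beta=-L\tau>0$ and $\underline\beta=-\underline L\tau>0$. This gives the area expansions of Section 1.3, with $c=\beta/\underline\beta$.

On $\mathcal D$, the ratio $\tau/x$ is a convex combination of $\beta$ and $\underline\beta$, with weights independent of $\vartheta$. So $\log(\tau/x)=O(1)$ for small $\delta$. Hence $r\simeq\Omega\simeq1/x$, and (2.2) holds. Now (E0) follows from (2.1) and (2.3).

**Non-constant $c$.** On $\underline C_+$ we have $-L\log\tau=c/x+O(1)$. By (2.1),

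$$\omega=c/x+O(1),\qquad \Omega\operatorname{tr}\chi=2c/x+O(1)\qquad\text{on }\underline C_+ .$$

If $c$ is not constant, then (E1) and (E2) both fail for $k=0$.

**Constant $c$.** Replace $u$ by $u/c$. This replaces $(c,\underline h)$ by $(1,c\underline h)$ and does not affect whether the estimates hold.

Now $dx$ is conormal to $\mathcal I$ along $S_+$. So $\mathcal I$ is a graph $x=\sigma(t,\vartheta)t^2$, and Lemma 1 applies with $y=x-\sigma t^2$. Put $\sigma_0=\sigma(0,\cdot)$. On $\mathcal D$ we have $|t|\le x$, and therefore

$$\log\frac yx=O(x),\qquad -L\log y=\frac1x+\sigma_0\Big(\frac{2t}x+\frac{t^2}{x^2}\Big)+O(x).\tag{3.1}$$

The formula for $\underline L$ has $-t$ in place of $t$.

A smooth tensor that vanishes on $S_+$ is $O(x)$ on $\mathcal D$. So Lemma 1, (2.1) and (3.1) give

$$x\Omega=1+O(x),\qquad \eta=O(x),\qquad \Omega\operatorname{tr}\chi=2/x+O(1),$$

together with their underlined versions. With (2.3), this proves (E1) and $\operatorname{tr}\chi,\operatorname{tr}\underline\chi=2+O(x)$. In the same way, since $x+t=-2u$,

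$$\omega=\frac1x+\sigma_0\Big(1+\frac tx\Big)^2+O(x)=\frac1x+4\sigma_0\frac{u^2}{x^2}+O(x).$$

It remains to express $\sigma_0$ through the data. On $C_+$, the function $\Omega\operatorname{tr}\chi$ is the logarithmic derivative of the area form, so it equals $2/x+h+O(x)$. Since $t=-x$ there, (2.1) and (3.1) give $h=\operatorname{tr}\tilde\chi|_{S_+}-2\sigma_0$. Likewise $\underline h=\operatorname{tr}\tilde{\underline\chi}|_{S_+}-2\sigma_0$. By Lemma 1,

$$h+\underline h=-8\sigma_0 .$$

This proves (1.2) and its underlined version.

If $h+\underline h$ is constant, then $\nabla\omega,\nabla\underline\omega=O(x)$, which gives (E2) by (2.3). Otherwise (1.2) gives $\sup_{S_{u,0}}r^2|\nabla\omega|\gtrsim r$ as $u\to0$. ∎

### 3.2 The mass aspect condition

Take the setting of [S1]. Both last slices are light cones in de Sitter space, with degenerate metric $R^2\mathring\gamma$, where $R$ is the static radial coordinate. On $C_+$ we have $R=\coth|v|$, so $h=0$. Data on $\underline C_+$ with $c=1$ have the form

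$$R=-1/u+b(\vartheta)+O(u),\qquad\text{so that }\underline h=-2b .$$

On $\underline C_+$, the Gauss equation is $K+\frac14\operatorname{tr}\chi\operatorname{tr}\underline\chi=1$. Hence $\breve\mu=-K-\operatorname{div}\eta$. The Codazzi equation is $\eta=\nabla\log(\Omega\operatorname{tr}\underline\chi)$, and $\Omega\operatorname{tr}\underline\chi=2\partial_uR/R$. Thus

$$\eta=u\,db+O(u^2),\qquad K=R^{-2}(1-\mathring\Delta\log R)=u^2+u^3(\mathring\Delta+2)b+O(u^4).$$

It follows that

$$\breve\mu=-u^2-2u^3(\mathring\Delta+1)b+O(u^4).$$

So (1.1) holds for every $b$. But for every non-constant $b$, however small, $\Omega^2|\nabla\omega|$ is unbounded by Theorem A. Hypothesis (1.1) alone therefore does not give the bound (A:II.i) in the main theorem of [S1], as stated in the arXiv version.

The operator $\mathring\Delta+1$ is invertible on $\mathbb S^2$. So the necessary and sufficient condition in Schlue's setting is that $c$ be constant and $\breve\mu-\overline{\breve\mu}=o(r^{-3})$.

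## 4. Proof of Theorem B

Characteristics stay near the horizons for arbitrarily long times, so continuous dependence on compact sets is not enough. We rewrite the eikonal equation as a Hamilton–Jacobi equation whose Hamiltonian is uniformly integrable in time.

Constants $C$ depend only on the model and $\alpha$. Constants $C_k$ may also depend on the higher bounds in the hypotheses.

### 4.1 The rescaled inverse metric

Put $\rho_1=U/\lambda$, $\rho_2=\lambda V$ and $s=p+q$. Then

$$0\le\rho_1,\rho_2\le1,\qquad \rho_1\rho_2=z=e^s,\qquad \partial_p=\rho_1e_1,\qquad\partial_q=\rho_2e_2,$$

$$e_1\log\lambda=(1+V)^{-1},\qquad e_2\log\lambda=-(1+U)^{-1}.$$

The frame derivatives of $\rho_1,\rho_2,(1+U)^{-1},(1+V)^{-1}$ are polynomials in these four bounded functions. So are the coefficients of $[e_1,e_2]$. Consequently, any function with bounded frame derivatives of all orders is $O_b(1)$. The functions $\partial\log\rho_1$ and $\partial\log\rho_2$ are also $O_b(1)$.

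In the frame, (1.3) reads

$$\tilde g_0^{-1}=-2A(e_1+\rho_2B)(e_2+\rho_1\underline B)+\gamma_0^{-1},$$

which is uniformly nondegenerate. By (H1), the frame components of $\tilde g$, of $\tilde g^{-1}$ and of the connection $\tilde{\mathbf D}$ are all $O_b(1)$.

Let $\nu(p)=e^p$ for $p\le0$ and $\nu(p)=(1+p)^{-1-\alpha}$ for $p\ge0$. Define

$$m=z+\nu(p),\qquad\underline m=z+\nu(q).$$

Since $\rho_1\ge U/(1+U)\ge\nu(p)/2$, we have $m\le3\rho_1$. Similarly $\underline m\le3\rho_2$. As a function of $(s,q)$, the weight $m=e^s+\nu(s-q)$ satisfies

$$\sup_q\int_{-\infty}^0m(s,q)\,ds\le C,\qquad m(s,q')\le Cm(s,q)\quad\text{if }|q-q'|\le1.\tag{4.1}$$

Set $G=z\tilde g^{-1}$. For the model,

$$G_0=-2A(\partial_p+zB)(\partial_q+z\underline B)+z\gamma_0^{-1}.$$

We claim that $\delta G=G-G_0$ satisfies

$$\begin{gathered}\delta G^{pq}=O^\epsilon_b(1),\qquad \delta G^{ij}=O_b^\epsilon(z),\\ \delta G^{qq},\ \delta G^{qi}=O_b^\epsilon(m),\qquad \delta G^{pp},\ \delta G^{pi}=O_b^\epsilon(\underline m).\end{gathered}\tag{4.2}$$

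The first line is immediate from (H1). For the second, let $a^{22}$ and $a^{2i}$ denote frame components of $\tilde g^{-1}-\tilde g_0^{-1}$. Then $\tilde g^{VV}=\lambda^{-2}a^{22}$ and $\tilde g^{Vi}-\tilde g_0^{Vi}=\lambda^{-1}a^{2i}$. The identity

$$\partial_V(\lambda^{-n}a)=\lambda^{1-n}\big(e_2+n(1+U)^{-1}\big)a$$

and (H1) show that $\partial_V^2\tilde g^{VV}$ and $\partial_V(\tilde g^{Vi}-\tilde g_0^{Vi})$ are $O_b^\epsilon(1)$.

Apply Taylor's formula at $V=0$, where $\tilde g^{VV}=\tilde g_0^{Vi}=0$. The integral remainders obey the same bounds, because $\partial_p,\partial_q,\partial_i$ commute with dilations of $V$. We obtain

$$\delta G^{qq}=\frac UV\tilde g^{VV}=U\partial_V\tilde g^{VV}\big|_{V=0}+O_b^\epsilon(z),\qquad \delta G^{qi}=U\tilde g^{Vi}\big|_{V=0}+O_b^\epsilon(z).$$

The boundary terms are $O_b^\epsilon(\nu(p))$, by (H2) for $p\ge0$ and by (H1) for $p\le0$. Exchanging $U$ and $V$ completes the proof of (4.2).

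### 4.2 The eikonal equation

Use $s\le0$ as time and $N=\mathbb R_q\times\mathbb S^2$ as space. At fixed $q$ we have $\partial_s=\partial_p$. For $\zeta\in T^*N$, put

$$\mathsf a=G(ds,ds),\qquad \mathsf b=G(ds,\zeta),\qquad\mathsf c=G(\zeta,\zeta).$$

For the model at $\zeta=dq$ we have $\mathsf b=-A$ and $\mathsf c=0$. So, for small $\epsilon$, there is a fixed neighbourhood $|\zeta-dq|\le\delta_0$ on which $-\mathsf b$ and $\mathsf b^2-\mathsf{ac}$ are uniformly positive. There define

$$H(s,\zeta)=\frac{\mathsf c}{\mathsf b-\sqrt{\mathsf b^2-\mathsf{ac}}}.$$

This function is homogeneous of degree one in $\zeta$, and $\zeta-H\,ds$ is null. Hence every solution of

$$\partial_sv+H(s,d_Nv)=0\tag{4.3}$$

is an optical function. Let $H_0$ be the Hamiltonian of the model. By (4.2), with derivatives in $\zeta$ now included,

$$H_0=O_b(z),\qquad H-H_0=O_b^\epsilon(m).\tag{4.4}$$

The coordinates $(z,q,\vartheta)$ are smooth on $\{V>0\}$, including at $U=0$. In them,

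$$\mathsf a=\tilde g^{zz}/z,\qquad \mathsf b=\tilde g^{-1}(dz,\zeta),\qquad \mathsf c=z\,\tilde g^{-1}(\zeta,\zeta).$$

Since $\{z=0\}$ is null, $\mathsf a$ is smooth up to $z=0$, and hence so is $H/z$. With $z$ as time, (4.3) is therefore regular on $0\le z\le1$. In particular we may pose data at $s=-\infty$.

**Lemma 2.** *Let $s_0\in\{0,-\infty\}$, and let $f-q=O_b^\epsilon(1)$ on $N$. For small $\epsilon$, equation (4.3) has a solution with $v=f$ at $s=s_0$ that is smooth on $\overline{\mathcal R}\cap\{V>0\}$. It satisfies*

$$v-q=O_b(1),\qquad\partial_pv=O_b(m),\qquad |\partial_pv|+\|v(s,\cdot)-q\|_{C^2(N)}\le C\epsilon .$$

*Along each characteristic, $v$ is constant and $q$ varies by at most $C\epsilon$.*

*Proof.* For $n\in N$, let $Y(s,n)\in T^*N$ be the Hamiltonian trajectory of $H$ that equals $df_n$ at $s_0$. Let $Y_0(s,n)$ be the trajectory of $H_0$ that equals $dq_n$ at $s_0$. Denote their projections to $N$ by $\Phi_s(n)$ and $\Phi^0_s(n)$. Differences are taken in the Euclidean embedding induced by $N\subset\mathbb R\times\mathbb R^3$.

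The function $H_0$ vanishes on the Lagrangian graph of $dq$, so $Y_0$ stays in that graph. There Hamilton's equations reduce to $dq/dz=0$ and $d\vartheta/dz=B$. Thus the maps $\Phi_s^0$ are diffeomorphisms, and they and their inverses have uniformly bounded derivatives.

As long as $|Y-Y_0|$ is below a fixed small constant, (4.1) and (4.4) give

$$|\partial_s(Y-Y_0)|\le Cm(s,q(n))\,(|Y-Y_0|+\epsilon).$$

By Gronwall's inequality and (4.1), $|Y-Y_0|\le C\epsilon$. By continuity, $Y$ exists for all $s$ and obeys this bound.

The linearised equations then give

$$|\partial_s(d_nY-d_nY_0)|\le Cm(s,q(n))\,(|d_nY-d_nY_0|+\epsilon).$$

This step uses two derivatives of $H-H_0$ and three of $H_0$. Hence $|d_nY-d_nY_0|\le C\epsilon$. By induction, each higher $n$-derivative of $Y$ solves a linear equation whose coefficients and source are bounded by $C_km$. So these derivatives are uniformly bounded.

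The map $(\Phi^0_s)^{-1}\Phi_s$ is uniformly $C^1$-close to the identity. It is thus a proper local diffeomorphism of the simply connected manifold $N$, and so a diffeomorphism. All derivatives of $\Phi_s^{-1}$ are uniformly bounded.

Since $H$ is homogeneous of degree one, the method of characteristics gives the solution

$$v(s,\cdot)=f\circ\Phi_s^{-1},\qquad d_Nv=Y\circ\Phi_s^{-1}.$$

The bounds on $v-q$ and its $N$-derivatives follow from those on $Y$ and $Y-Y_0$. The bounds involving $\partial_s$ follow by differentiating (4.3), using (4.4) and $H_0(s,dq)=0$. Smoothness at $z=0$ follows from the regularity of the flow in $z$. ∎

### 4.3 Proof of part 1

Apply Lemma 2 with $s_0=0$ and data $f$ to obtain $v$. Apply it with $U,V$ exchanged and data $-f$ to obtain $u$. Then

$$u-p=O_b(1),\qquad \partial_qu=O_b(\underline m),$$

and $(u,v)$ is $C\epsilon$-close to $(p,q)$ in $C^1$.

Each of $G(ds,du)$, $G(ds,dv)$ and $G(du,dv)$ differs from $-A$ by at most $C\epsilon$. So $u$ and $v$ are future-increasing and have independent differentials. Moreover

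$$x|_{s=0}=0,\qquad|\partial_sx+1|\le C\epsilon,\qquad |x+s|\le C\epsilon.\tag{4.5}$$

Fix $\vartheta$. The map $(p,q)\mapsto(u,v)$ is $C^1$-close to the identity on a closed half-plane, so it is an injective proper local diffeomorphism. By (4.5) it sends boundary to boundary and interior to interior. It is therefore a diffeomorphism of the half-plane. The class $O_b(1)$ is the same in the coordinates $(p,q,\vartheta)$ and $(u,v,\vartheta)$.

For uniqueness, note that at each point of the spacelike hypersurface $\mathcal I$ exactly one future-increasing null covector restricts to $df$. Any solution with data $f$ is constant along the resulting null geodesics. These are the characteristics of $v$, which cover $\mathcal R$. The same argument applies to $u$.

### 4.4 Proof of part 2

**The coefficients of $\tilde g$.** We have

$$\tilde\Omega^2=-\frac{z}{2G(du,dv)},\qquad L=\frac{G(du,\cdot)}{G(du,dv)}.$$

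So $\log\tilde\Omega=s/2+O_b(1)$. The coordinate components of $L$ are $O_b(1)$, and hence $\tilde\omega=O_b(1)$.

Regard $p,q$ as functions of $(u,v,\vartheta)$. The coordinate vectors tangent to $S_{u,v}$ are

$$\partial_i+(\partial_ip)\rho_1e_1+(\partial_iq)\rho_2e_2,\qquad |\partial_ip|+|\partial_iq|\le C\epsilon .$$

Thus $\tilde\gamma=O_b(1)$ and $|\tilde\gamma-\gamma_0|\le C\epsilon$. It follows that $\tilde\Omega\tilde\chi=\frac12\mathcal L_L\tilde\gamma=O_b(1)$.

For the torsion, put $\zeta_1=\rho_1du$ and $\zeta_2=\rho_2dv$. Then

$$\zeta_1(e_1)=\partial_pu,\qquad\zeta_1(e_2)=\rho_1\rho_2^{-1}\partial_qu,\qquad \zeta_1(\partial_i)=\rho_1\partial_iu.$$

All three are $O_b(1)$, the second because $\underline m\le3\rho_2$. The same holds for $\zeta_2$. Since $\tilde g^{-1}(\zeta_1,\zeta_2)=G(du,dv)$, the definition of $\tilde\eta$ gives

$$\tilde\eta(X)=X\log\rho_1-\frac{\tilde g^{-1}(\tilde{\mathbf D}_X\zeta_1,\zeta_2)}{G(du,dv)}.$$

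Hence $\tilde\eta=O_b(1)$. The underlined quantities are treated in the same way.

**The region $x\ge1$.** Here $\log\tau=O_b(1)$. So $r\simeq1$, $\Omega\simeq e^{-x/2}$, and (2.2) holds. The estimates (E0)–(E2) follow from (2.1) and (2.3).

**The region $x\le1$.** Here (4.5) gives $\log(x/\tau)=O_b(1)$. So the bounds just proved also hold for the coefficients of $x^2g$, which we denote by primes. In particular $r\simeq1/x$, and (2.2) holds.

Since $x$ vanishes on $\mathcal I$, Lemma 1 applies with $\sigma=0$ at every sphere of $\mathcal I$, after adding opposite constants to $u$ and $v$. Thus $\log\Omega'$, $\omega'$ and $\eta'$ vanish at $x=0$. They are $O_b(1)$, so integration in $v$ at fixed $(u,\vartheta)$ shows that they are $O(x)$, uniformly. Now (2.1) with $y=x$ gives

$$x\Omega=1+O(x),\qquad \omega=\frac1x+O(x),\qquad\eta=O(x),$$

$$\Omega\operatorname{tr}\chi=\frac2x+O(1),\qquad\Omega\hat\chi=O(x^{-2}).$$

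These formulas, their underlined versions and (2.3) prove part 2.

### 4.5 Proof of part 3

The field $\Omega^{-2}L$ is geodesic, with expansion $\Omega^{-1}\operatorname{tr}\chi$. By Raychaudhuri's equation and the null energy condition, this expansion is non-increasing to the future.

Every generator reaches arbitrarily small $x$, where $\operatorname{tr}\chi>0$ by part 2. Hence $\operatorname{tr}\chi>0$ everywhere, and likewise $\operatorname{tr}\underline\chi>0$. Therefore $\partial_vr=\frac r2\overline{\Omega\operatorname{tr}\chi}>0$ and $\partial_ur>0$. So $dr$ is timelike.

### 4.6 Proof of part 4

Apply Lemma 2 with $s_0=-\infty$ and data $q$. This gives an optical function $v_1$ with $e^{v_1}=V$ on $\{U=0\}$. We claim that $e^{v_1}$ is also smooth up to $\{V=0\}$.

Extend $\tilde g$ smoothly across the horizons. At each point $(0,V_0,\vartheta_0)$ with $V_0$ small, take the null covector near $dV$ that restricts to $dV$ on $\{U=0\}$. Let $\Psi(U,V_0,\vartheta_0)$ be the resulting null geodesic, parametrised by $U$, and let $\zeta$ be its momentum. As always in the method of characteristics, $\Psi^*\zeta=dV_0$.

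For $V_0=0$ these geodesics are the generators of $\{V=0\}$. They are transverse to the compact spacelike sections $U=\text{const}$. So $\Psi(\cdot,0,\cdot)$ is a diffeomorphism onto that horizon.

The covector $\zeta$ annihilates the tangent space of the horizon, while $\zeta(\partial_{V_0}\Psi)=1$. Hence, for each $U_1$, the map $\Psi$ is a diffeomorphism near $\{V_0=0,\ 0\le U\le U_1\}$. On its image, for $V>0$, we have $e^{v_1}=V_0\circ\Psi^{-1}$, since both sides have the same data and characteristics. This proves the claim.

Construct $u_1$ symmetrically, with $e^{u_1}=U$ on $\{V=0\}$. By Lemma 2, both $v_1-q$ and $-u_1-q$ are $O_b^\epsilon(1)$ on $\mathcal I$. Let $\varkappa$ be a smooth cutoff equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. On $\mathcal I$ put

$$f=(1-\varkappa(q))\,v_1-\varkappa(q)\,u_1 .$$

Parts 1–3 apply to this $f$, with $C\epsilon$ in place of $\epsilon$. Let $u,v$ be the resulting functions.

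A characteristic of $v_1$ through a point with $q\le-2$ meets $\mathcal I$ where $q<-1$, and there $f=v_1$. So $v=v_1$ for $q\le-2$. Likewise $u=u_1$ for $p\le-2$. Together with Lemma 2, this shows that $e^u$ and $e^v$ are smooth on $\overline{\mathcal R}$.

In $\mathcal R$, the quantities $e^u/U$, $e^v/V$, $\partial_Ue^u$, $\partial_Ve^v$ and

$$\det\frac{\partial(e^u,e^v)}{\partial(U,V)}=e^{u-p+v-q}\det\frac{\partial(u,v)}{\partial(p,q)}$$

all differ from $1$ by at most $C\epsilon$. By continuity, $(e^u,e^v,\vartheta)$ is nondegenerate on the horizons and maps each of them bijectively to itself. With part 1, it is a diffeomorphism of $\overline{\mathcal R}$.

Finally, $v$ is determined through its characteristics by its values on $\{U=0\}$, and $u$ by its values on $\{V=0\}$. ∎

## 5. Kerr–de Sitter is a model

In this section $(t,R,\theta,\phi)$ are Boyer–Lindquist coordinates. Put

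$$P=R^2+a^2,\quad F=P(R^2-1)+2MR,\quad\Delta=1+a^2\cos^2\theta,\quad\Xi=1+a^2 .$$

The tensor $\mathcal G=(R^2+a^2\cos^2\theta)\,g_0^{-1}$ is

$$\mathcal G=-F\partial_R^2+\frac{(P\partial_t+a\Xi\partial_\phi)^2}F+\Delta\partial_\theta^2+\frac{(a\sin^2\theta\,\partial_t+\Xi\partial_\phi)^2}{\Delta\sin^2\theta}.$$

In the variable $y=1/R$ it is smooth and Lorentzian across $y=0$.

**Proposition 3.** *Suppose $F$ has roots $0\le R_1\le R_2<R_c$, as it does for de Sitter and for all subextremal parameters. Then the region $R>R_c$ is a model.*

The optical functions below are of Pretorius–Israel type [PI, AM]. We need their regularity up to both $R=R_c$ and $R=\infty$, so we give a proof.

*Proof.* **Parameters.** Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the elementary symmetric functions of $R_1,R_2,R_c$. The fourth root of $F$ is $-\Sigma_1$. Comparing coefficients gives

$$1-a^2=\Sigma_1^2-\Sigma_2\ge\tfrac23\Sigma_1^2,\qquad a^2=\Sigma_1\Sigma_3\le\frac{\Sigma_1^4}{27}\le\frac{(1-a^2)^2}{12}.$$

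Also $F''(R_c)>0$, which means $R_c^2>(1-a^2)/6$. Hence

$$a^2\le\tfrac1{12},\qquad a^2/R_c^2\le\tfrac12(1-a^2).\tag{5.1}$$

The function $(P^2-F)/R=\Xi P/R-2M$ is positive at $R_c$ and increasing for $R\ge|a|$. Thus $0\le F\le P^2$ for $R\ge R_c$.

**The eikonal equation.** We seek optical functions $R_*\pm t$ with

$$R_*=-\int_R^\infty\frac PF\,dR+\ell(R,\theta),\qquad\ell|_{R=\infty}=0 .$$

The equation is $F\ell_R^2+2P\ell_R=E(d_{\mathbb S^2}\ell)$, where

$$E(\zeta)=\Delta|\zeta|^2+a^2\sin^2\theta/\Delta$$

is a smooth proper function on $T^*\mathbb S^2$. We take the root

$$\ell_R=\frac{E}{P+\sqrt{P^2+FE}}\ge0 .$$

In the variable $y$ this is a smooth Hamilton–Jacobi equation on the closed interval $[0,1/R_c]$. Its characteristics conserve $E$, so they exist on the whole interval.

The characteristic starting at $\theta_0$ with $\zeta=0$ has constant $\phi$, and on it $E$ equals $Q=a^2\sin^2\theta_0/\Delta(\theta_0)$. In the parameter $\int_R^\infty(P^2+FQ)^{-1/2}dR$ it follows the Hamiltonian flow of $E/2$. This gives

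$$\ddot\theta=\tfrac12\partial_\theta(Q\Delta-a^2\sin^2\theta)=-a^2(1+Q)\sin\theta\cos\theta .$$

So $\theta=\Theta(w,\theta_0)$, where

$$\Theta_{ww}=-\sin\Theta\cos\Theta,\qquad\Theta(0)=\theta_0,\qquad\Theta_w(0)=0,$$

$$w=|a|\int_R^\infty\Big(\frac{1+Q}{P^2+FQ}\Big)^{1/2}dR .$$

**Absence of caustics.** From $Q\le a^2$, (5.1) and $0\le F\le P^2$ we get

$$w\le\frac{|a|\sqrt{1+a^2}}{R_c}\le\frac1{\sqrt2},\qquad0\le\partial_Qw\le\frac w2,\qquad\Big|\frac{dQ}{d\theta_0}\Big|=\frac{a^2\Xi\,|\sin2\theta_0|}{\Delta(\theta_0)^2}<\frac1{10}.$$

Conservation of energy gives $|\Theta_w|\le1$. The function $J=\Theta_{\theta_0}$ solves $J_{ww}=-\cos(2\Theta)J$ with $J(0)=1$ and $J_w(0)=0$. Hence $|J|\le\cosh w$, and then $J\ge2-\cosh w$. At fixed $R$, therefore,

$$\frac{\partial\theta}{\partial\theta_0}\ge2-\cosh\frac1{\sqrt2}-\frac1{20}>\frac12 .$$

The characteristic map of $\mathbb S^2$ is smooth, commutes with axial rotations and fixes the poles. By the last inequality it is a diffeomorphism, including at the poles. So $\ell$ is smooth on $[0,1/R_c]_y\times\mathbb S^2$.

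**Coordinates.** Let $\kappa=F'(R_c)/(2P(R_c))$, and put

$$U=e^{\kappa(R_*+t)},\qquad V=e^{\kappa(R_*-t)},\qquad\phi'=\phi-\frac{a\Xi\,t}{P(R_c)}.$$

The function $z=e^{2\kappa R_*}$ is smooth and vanishes simply at $R_c$, and $\partial_RR_*\ge P/F$. So $(y,\vartheta)\mapsto(z,\vartheta)$ is a diffeomorphism onto $[0,1]\times\mathbb S^2$. The function $\tau R$ is smooth and positive. Hence $\tilde g_0^{-1}$ is a smooth positive multiple of $\mathcal G$.

We have $\mathcal G^{pp}=\mathcal G^{qq}=0$. Since $dp-dq=2\kappa\,dt$,

$$z\,\mathcal G^{pq}=-2\kappa^2z\Big(\frac{P^2}F+\frac{a^2\sin^2\theta}\Delta\Big),$$

which is smooth and negative for $z\in[0,1]$.

With the angle $\phi'$, the vector $P\partial_t+a\Xi\partial_\phi$ becomes $P\partial_t+a\Xi(1-P/P(R_c))\partial_{\phi'}$. Its angular part vanishes at $R_c$. So $\mathcal G^{pi}$, $\mathcal G^{qi}$ and $\mathcal G^{ij}$ are smooth in $(z,\vartheta)$, and $\mathcal G^{ij}$ is positive definite at $z=0$. This is the form (1.3). For $z>0$, positivity of $\gamma_0$ follows from the Lorentzian signature. ∎

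## 6. Proof of Theorem C

We use two known results.

**Horizons** [H, Theorem 3.2]. Suppose $g-g_0=O(t_*^{-\beta})$ with all derivatives near the cosmological horizon of a subextremal Kerr–de Sitter metric, where $\beta>0$. Then for large $t_*$ there is a $g$-null hypersurface $R=R_c+Z(t_*,\vartheta)$, with $Z=O(t_*^{-\beta})$ with all derivatives.

**Conformal field equations** (Friedrich [F1, F2]; see [P, CHV] for the wave equation form). Fix a reference metric for the wave map gauge, and a function to serve as the conformal scalar curvature. In this gauge the conformal vacuum equations reduce to a quasilinear hyperbolic system for a conformal factor $Y$, a metric $g^\sharp$ and auxiliary fields. The system is regular at $Y=0$. Vacuum Cauchy data, with a choice of $Y>0$ and its normal derivative, determine data for the system by differentiation and algebraic operations. The resulting metric $Y^{-2}g^\sharp$ is a vacuum development of those data where $Y>0$.

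**Step 1: the horizon.** Apply the first result with $\beta=1+\alpha$, and replace $R$ by $R-Z$. The decay of $g-g_0$ is preserved, and $\{R=R_c\}$ is now null for $g$.

**Step 2: extension to $\mathcal I$.** The metric $y^2g_0$, with $y=1/R$, is stationary and extends analytically across $y=0$. For this conformal factor, timelike infinity is a cylindrical end rather than a singular point. Use $y^2g_0$ and its scalar curvature to fix the gauge. The reduced system is then invariant under translations of $t_*$, and $(y,y^2g_0)$ gives a stationary solution.

Fix $y_1$ slightly below $1/R_c$. On $\{y=y_1\}$ pose the data induced by $g$, with $Y=y$ to first order. As $T\to\infty$, the translates of these data by $T$ converge in $C^\infty_{\rm loc}$ to the stationary data.

Fix a compact domain of dependence containing $\{|t_*|\le1,\ -\delta_1\le y\le y_1\}$, with $\delta_1>0$ small. By Cauchy stability, the translated solutions exist there for large $T$ and converge smoothly to the stationary solution. By uniqueness they agree on overlaps once translated back. We obtain a solution on $\{t_*\ge T_0,\ -\delta_1\le y\le y_1\}$ such that $(Y,g^\sharp)-(y,y^2g_0)\to0$ with all derivatives as $t_*\to\infty$.

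The vacuum metrics $g$ and $Y^{-2}g^\sharp$ have the same Cauchy data on $\{y=y_1\}$. Their normal exponential maps therefore identify them isometrically on a uniform future collar. Both metrics tend to $g_0$, so this isometry tends to the identity with all derivatives. Interpolate it with the identity, using a cutoff in $y$, to join the two charts. Near $y=0$, use another cutoff to replace the coordinate $y$ by $Y$.

In the resulting chart, $y^2g$ is smooth on $0\le y\le1/R_c$ and tends to $y^2g_0$ with all derivatives. The chart is unchanged near the horizon.

**Step 3: reduction to Theorem B.** Pass to the coordinates $(p,z,\vartheta)$ of Proposition 3. Here $p-\kappa t_*$ and $z$ are smooth functions of $(y,\theta)$. The azimuth changes by a multiple of $t_*$ and a smooth function of $y$. So the convergence and decay statements are preserved. For $p\ge0$, the coordinate frame

$$\partial_p|_z=\rho_1e_1-\rho_2e_2,\qquad\partial_z=\rho_1^{-1}e_2$$

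is uniformly equivalent to $e_1,e_2$, with all derivatives.

With $\tilde g=\tau^2g$ and the cutoff $\varkappa$ of Section 4.6, define on $\overline{\mathcal R}$

$$\tilde g_T^{-1}=\tilde g_0^{-1}+\varkappa(p-T)\,(\tilde g^{-1}-\tilde g_0^{-1}).$$

This metric satisfies (H1), and (H2) with $\alpha/2$ in place of $\alpha$, with $\epsilon\to0$ as $T\to\infty$.

Fix $T$ large, and carry out Sections 4.1–4.5 for $\tilde g_T$ with $f=q$. The field equations enter only through Lemma 1, at a point of $\mathcal I$ with the same value of $u$, and through Raychaudhuri's equation along future-directed generators. Both uses stay within $\{u\ge T+2\}$ when the point considered lies there. On that set $\tilde g_T=\tilde g$. Theorem C follows with $u_0=T+2$. ∎
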